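\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}

\def\lra{\longrightarrow}
\def\ov#1{\overline{#1}}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cZ{\mathcal{Z}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\bc{\mathbf{c}}
\def\de{\delta}
\def\ka{\kappa}
\def\De{\Delta}
\def\La{\Lambda}
\def\Si{\Sigma}
\def\tb{\tilde\beta}
\def\pa{\partial}

\begin{document}

\title{Enumeration of Hyperelliptic Curves\\
with a Fixed Complex Structure in Projective Spaces}
\author{Claude}
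\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Rational curves in projective spaces are counted by the recursions of \cite{KM} and~\cite{RT}.
In positive genus one can prescribe the complex structure of the normalization.
The resulting numbers differ from the corresponding Gromov-Witten invariants.
They were found in genus one in \cite{I} and~\cite{P}.
In genus two, \cite{KQR} and~\cite{Z1} obtain the number $N_{2,d}$ of plane curves by degenerating the domain,
\cite{Z2} treats $\P^2$ and $\P^3$ analytically, and \cite{BMT} treats del Pezzo surfaces.
Genus-three plane curves with a general complex structure are counted in~\cite{Z3},
where it is also observed that the answer changes for some special complex structures.
These arguments examine the degenerate maps one type at a time,
and the list of types grows with the genus and with the dimension.
The all-genus counts of \cite{L} concern a different problem,
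in which the points of the domain that meet the constraints are fixed as well.

Every curve of genus two is hyperelliptic.
We extend the count of \cite{Z1} to \emph{every} smooth hyperelliptic curve, of any genus,
in any projective space, and with arbitrary linear constraints.
Let $n,g\ge2$ and let $\Si$ be a smooth hyperelliptic curve of genus~$g$.
No curve of degree $d\le g+1$ has normalization~$\Si$, so we take $d\ge g+2$.
Let $\La_1,\ldots,\La_\ell\subset\P^n$ be general linear subspaces of codimensions
$\bc=(c_1,\ldots,c_\ell)$, with $2\le c_i\le n$ and
\begin{equation}\label{dim_e}
\sum_{i=1}^{\ell}(c_i-1)=\De\equiv(n+1)d-n(g-1).
\end{equation}
Denote by $N_{g,d}(\bc)$ the number of irreducible degree-$d$ curves in $\P^n$
that have normalization $\Si$ and meet every~$\La_i$, multiplied by $|\mathrm{Aut}(\Si)|/2$.
This factor is $1$ for a general hyperelliptic curve.
If $g=n=2$, the number is~$N_{2,d}$.

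The answer is a coefficient in a normalized hypergeometric series, which we now write down.
Fix any integer $r>2d$.
Let $R=\Q[a_1+a_2,a_1a_2,z]$ and put
$$s=a_1+a_2,\qquad \de=a_1-a_2,\qquad h_j=\frac{a_1^{j+1}-a_2^{j+1}}{\de},\qquad
\gamma_c=a_1^c+a_2^c+zh_{c-1}.$$
Let $H=\bigoplus_{j\in\Z/r}H_j$, where
$$H_0=R\big/\big(h_n,h_{n+1},z(z^2-\de^2)\big),\qquad
H_j=R\big/\big(h_n,h_{n+1},z^2-\de^2\big)\quad\hbox{if }j\neq0.$$
We write $[\Phi]_j$ for the class of $\Phi\in R$ in~$H_j$, and $1$ for~$[1]_0$.
Let $\int$ be the functional on the top degree of $H_0$ such that $\int(a_1a_2)^{n-1}z^2=1$.
We pair $H_j$ with $H_{-j}$ by
$$\big([\Phi]_0,[\Phi']_0\big)=\int\Phi\Phi',\qquad
\big([\Phi]_j,[\Phi']_{-j}\big)=\frac1r\int 2z\,\Phi\Phi'\quad\hbox{if }j\neq0.$$
For $\alpha\in\Q$, let
$$(u)_\alpha=\prod_{0<l\le\alpha}(u+l\hbar)\Big/\prod_{\alpha<l\le0}(u+l\hbar),
\qquad\hbox{with $l$ running over }\alpha+\Z.$$
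For integers $e_1,e_2\ge0$ and~$m$, let
\begin{equation}\label{term_e}
I_{e_1,e_2,m}=(-1)^{e_1+e_2}\,\frac{\de+(e_1-e_2)\hbar}{\de}\cdot
\frac{(2z)_{2m}}
{(a_1)_{e_1}^{n+1}\,(a_2)_{e_2}^{n+1}\,(z)_m\,(z+\de)_{m+e_1-e_2}\,(z-\de)_{m-e_1+e_2}}\,.
\end{equation}
Define a linear map $\cI$ on the polynomial ring $R[\vartheta]$ by
\begin{equation}\label{cI_e}
\cI(\Phi\vartheta^k)=\sum_{\substack{e\ge0\\ m\ge-e}}q_1^{m+e}q_2^{e}
\bigg[\sum_{e_1+e_2=e}
\frac{I_{e_1,e_2,m}\,\Phi(a_1+e_1\hbar,a_2+e_2\hbar,z+m\hbar)}{(2z/r)_{(2m-k)/r}}\bigg]_{k-2m}.
\end{equation}
The function in brackets is symmetric in $a_1,a_2$ and regular at $a_1=a_2=z=0$.
Indeed, the denominator $\de$ cancels in the sum,
and for $m<0$ the denominator $2z$ of $(2z)_{2m}$ cancels against the factor $z$ of $1/(z)_m$.
Its Taylor expansion thus has a class in $H_{k-2m}[\hbar^{\pm1}]$.

We work with power series in $q_1,q_2,x,t_2,\ldots,t_n$ whose coefficients are Laurent polynomials in~$\hbar$,
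and extend linear maps to such series coefficientwise.
Choose a linear map $\lambda\colon H\lra R[\vartheta]$ that takes each element of $H_j$, $0\le j<r$,
to $\Phi\vartheta^j$ for a representative $\Phi$ of that element.
Put
\begin{equation}\label{rec_e}
\tau=x[1]_1+\sum_{c=2}^nt_c[\gamma_c]_0,\qquad w_0=0,\qquad
w_{i+1}=w_i+\lambda\Big(\hbar+\tau-\big\{\hbar\,\cI(e^{w_i/\hbar})\big\}_+\Big),
\end{equation}
where $\{\cdot\}_+$ keeps the nonnegative powers of~$\hbar$.
By Lemma~\ref{conv_lmm}, the terms of $w_i$ of total degree at most $i$ in $q_1,q_2,x,t$ do not change at later steps.
Let $w=\lim w_i$ and $J(\hbar)=\cI(e^{w/\hbar})$.

\begin{thm}
\label{main_thm}
For all $n,g\ge2$, $d\ge g+2$, and $\bc$ satisfying~\eqref{dim_e},
the number $N_{g,d}(\bc)$ is finite and is the same for all smooth hyperelliptic curves $\Si$ of genus~$g$.
It equals the coefficient of $\hbar^0q_1^dq_2^{d-g-1}$ in
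$$\frac{\pa^{\ell}}{\pa t_{c_1}\cdots\pa t_{c_\ell}}
\bigg(\Big(\hbar\frac{\pa}{\pa x}\Big)^{2g+2}J(\hbar),\;J(-\hbar)\bigg)\bigg|_{x=t=0}.$$
\end{thm}

Each number is thus obtained by finitely many operations on polynomials, with no geometric input.
We know of no earlier count of hyperelliptic curves with a fixed complex structure in genus three or higher.
In the lowest degree, a separate computation gives a closed form.

\begin{prp}
\label{low_prp}
If $n=2$ and $d=g+2$, the number of Theorem~\ref{main_thm} is
$$N_{g,g+2}=4^{g-2}(2g+2)(2g+1)(2g)(g-1)\big(g^3+13g^2+31g-2\big).$$
\end{prp}

The following values come from Proposition~\ref{low_prp}.
The first agrees with the value of $N_{2,4}$ in~\cite{Z1}.

\begin{center}
\begin{tabular}{||c|c|c|c|c||}
\hline\hline
$g$& 2& 3& 4& 5\\
\hline
$N_{g,g+2}$& 14,400& 631,680& 13,616,640& 203,765,760\\
\hline\hline
\end{tabular}
\end{center}

One would like a formula for a general curve of every genus in every~$\P^n$.
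We do not obtain one.
For such curves we prove only the lower bound of Corollary~\ref{gen_crl}.

Following Graber~\cite{Gr}, we regard a hyperelliptic curve in $\P^n$ as a rational curve
in the Hilbert scheme of two points; see also~\cite{Wi}.
Fixing the complex structure means fixing the points at which this rational curve meets the divisor $D$ of double points.
We impose this condition with a root stack along~$D$, as in \cite{C} and~\cite{CC}.
The main point is that the vector fields on $\P^n$ generate the logarithmic tangent bundle of the Hilbert scheme along~$D$.
As a result, no degenerate map contributes, whatever the genus and the dimension.
The same property is used for wonderful compactifications in~\cite{CZ},
and our treatment of large $r$ follows~\cite{ACW}.
Since $D$ is not nef, the mirror theorem for root stacks in \cite{FTY} does not apply.
We instead use the theorems of Zhou~\cite{Zh} and Webb~\cite{We},
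with an enlarged quotient presentation in the spirit of~\cite{JSZ}.
The normalization~\eqref{rec_e} is a form of the reconstruction procedures of \cite{Gi2} and~\cite{CK}.

Section~\ref{setup_sec} sets up the problem.
In Section~\ref{comp_sec}, we deduce Theorem~\ref{main_thm} from two propositions,
which are proved in Sections \ref{enum_sec} and~\ref{mirror_sec}.
Section~\ref{low_sec} proves Proposition~\ref{low_prp}.

\section{Notation and Setup}
\label{setup_sec}

We work over~$\C$.
Let $\pi\colon\Si\lra\P^1$ be the double cover, $\iota$ its involution, and $b=2g+2$.
Let $B$ be the set of $b$ branch points, in some order.
Denote by $\cH$ the space of degree-$d$ maps $f\colon\Si\lra\P^n$ that do not factor through~$\pi$.
It contains all maps that are birational onto their images.

\begin{lmm}
\label{maps_lmm}
The space $\cH$ is smooth and irreducible of dimension~$\De$.
Its general element is birational onto its image and embeds every scheme-theoretic fiber of~$\pi$.
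\end{lmm}

{\it Proof:}
(1) Let $f\in\cH$ and $L=f^*\O(1)$.
If $K_\Si\otimes L^{-1}$ had a nonzero section,
the ratios of the coordinates of $f$ would be ratios of holomorphic differentials,
and $f$ would factor through~$\pi$.
Thus $H^1(L)=0$.
It follows that $\cH$ is open in the bundle with fiber $\P\big(H^0(L)^{n+1}\big)$
over the nonspecial locus of $\mathrm{Pic}^d(\Si)$.
This bundle has dimension $g+(n+1)(d-g+1)-1=\De$.
Since a birational map requires $h^0(L)\ge3$, we also see that there is none for $d\le g+1$.

(2) If $L$ is general, $H^1(L\otimes\pi^*\O(-1))=0$.
Hence $H^0(L)$ surjects onto the sections of $L$ over each fiber of~$\pi$.
The $(n+1)$-tuples of sections that fail to span over a given fiber have codimension $n\ge2$.
A general tuple therefore spans over every fiber, and so embeds every fiber.

(3) Fix $p\in\Si$.
If $L$ is general, $L$ and $L(-p)$ are base-point-free, since their degrees are at least $g+1$.
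Choose two sections of $L$ whose common zero scheme is~$p$, and a third that does not vanish at~$p$.
The resulting map has a fiber consisting of one reduced point, and so is birational onto its image.
This is an open condition. $\Box$

Let $\cS$ be the set of $(f,p_1,\ldots,p_\ell)\in\cH\times\Si^\ell$ such that $f(p_i)\in\La_i$ for all~$i$.

\begin{lmm}
\label{count_lmm}
The set $\cS$ is finite, is cut out transversally, and has $2N_{g,d}(\bc)$ elements.
For each of them, $f$ has both properties in Lemma~\ref{maps_lmm},
and the points $\pi(p_i)$ are distinct and lie outside~$B$.
\end{lmm}

{\it Proof:}
By~\eqref{dim_e}, $\cH\times\Si^\ell$ has dimension $\sum c_i$.
By Kleiman's theorem~\cite{Kl}, applied to the action of $GL_{n+1}^\ell$ on $(\P^n)^\ell$,
the set $\cS$ is finite and transverse, and avoids any given proper closed subset.
This gives the last statement.
It also shows that $p_i$ is the only preimage of~$f(p_i)$.

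The group $GL_{n+1}$ is transitive on pairs of distinct points.
A further point $p'\in\Si$ with $f(p')\neq f(p_i)$ adds one parameter,
while $f(p')\in\La_i$ imposes $c_i\ge2$ conditions.
By Kleiman's theorem again, $f^{-1}(\La_i)=\{p_i\}$.
Thus $|\cS|$ is the number of birational maps whose images meet the constraints.
Each image arises from $|\mathrm{Aut}(\Si)|$ maps. $\Box$

Let $Y=\mathrm{Hilb}^2(\P^n)$ and let $\cZ\subset Y\times\P^n$ be the universal subscheme.
Let $V$ be the bundle on the Grassmannian of lines whose fiber is the space of linear forms on the line,
and let $a_1,a_2$ be its Chern roots.
A length-two subscheme is a line together with a quadratic form on it, up to scale.
Since $\mathrm{Sym}^2V=\mathfrak{sl}(V)\otimes\det V$, the variety $Y$ is the bundle of lines in~$\mathfrak{sl}(V)$.
Write $\varphi$ for the tautological section of $\mathfrak{sl}(V)\otimes\O_Y(1)$, and $z=c_1(\O_Y(1))$.
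The divisor $D$ of double points is the smooth conic bundle $\{\det\varphi=0\}$.
It is the branch divisor of $\cZ\lra Y$.
We have
$$H^*(Y;\Q)=H_0,\qquad H^*(D;\Q)=H_j\ \ (j\neq0),\qquad [D]=2z,\qquad c_1(Y)=(n+1)s+3z,$$
and $\int$ is integration over~$Y$.

Let $h$ be the hyperplane class of~$\P^n$.
In the universal line over~$Y$, the divisor $\cZ$ has class $z-s+2h$,
and $h^j$ pushes forward to $h_{j-1}$.
Thus the push-forward of $h^c$ from $\cZ$ to $Y$ is
$$(z-s)h_{c-1}+2h_c=\gamma_c.$$
The classes $s$ and $\gamma_1=s+z$ are nef, being pulled back from the Grassmannian and from $\mathrm{Sym}^2\P^n$.
We record a curve class on which they have degrees $e$ and $m+e$ by the monomial $q_1^{m+e}q_2^e$.
The class $\beta$ of interest has $m=g+1$ and $e=d-g-1$, so that $D\cdot\beta=b$.

Let $X$ be the $r$th root stack of $Y$ along~$D$, and let $\cD\subset X$ be the gerbe over~$D$; see~\cite{C}.
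We use the conventions of \cite{AGV} and \cite{CCK} for its genus-zero Gromov-Witten theory.
In particular, the marked gerbes are not trivialized,
and the state space is the cohomology of the rigidified inertia stack.
This space, with its pairing, is~$H$; the summand $H_j$, $0\le j<r$, is the sector of age~$j/r$.

Let $\Gamma$ be a power series ring over $\Q$ whose variables include $q_1,q_2$, and let $\m$ be its maximal ideal.
For $\sigma\in\m H$, denote by $*_\sigma$ the big quantum product at~$\sigma$.
Let
$$L(\sigma,\hbar)\alpha=\alpha+\sum_{\beta',k,i}\frac{q^{\beta'}}{k!}
\Big\langle\alpha,\frac{\phi_i}{\hbar-\psi},\sigma,\ldots,\sigma\Big\rangle_{0,k+2,\beta'}\phi^i,$$
where $\{\phi_i\}$ and $\{\phi^i\}$ are dual bases of~$H$.
We use three standard facts; see \cite{Gi1}, \cite{CCIT}, and~\cite{CCK}.

(L1) $L(\sigma,\hbar)=\mathrm{id}+O(\hbar^{-1})$ and $L(\sigma,\hbar)1=1+\sigma/\hbar+O(\hbar^{-2})$.
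Moreover, $\big(L(\sigma,\hbar)\alpha,L(\sigma,-\hbar)\alpha'\big)=(\alpha,\alpha')$.

(L2) Let $\gamma\in H^2(Y;\Q)$, possibly zero,
and let $\pa$ be a continuous derivation of $\Gamma$ such that $\pa q^{\beta'}=(\gamma\cdot\beta')q^{\beta'}$.
Then
$$(\gamma+\hbar\pa)\big(L(\sigma,\hbar)v\big)
=L(\sigma,\hbar)\big(\hbar\,\pa v+(\gamma+\pa\sigma)*_\sigma v\big).$$

(L3) A series congruent to $1$ modulo $\m$ lies on Givental's cone
if and only if it has the form $L(\sigma,\hbar)v$,
where $\sigma\in\m H$, the series $v$ involves no negative powers of~$\hbar$, and $v\equiv1$ modulo~$\m$.

\section{Computation of the Number of Curves}
\label{comp_sec}

Let $\cK$ be the stack of genus-zero twisted stable maps to $X$ of class~$\beta$,
with $b$ marked points of age~$1/r$ and $\ell$ untwisted marked points.
Forgetting the map and the untwisted points defines $\mathrm{st}\colon\cK\lra\ov{M}_{0,b}$.

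\begin{prp}
\label{enum_prp}
If $r>2d$,
$$N_{g,d}(\bc)=\int_{[\cK]^{vir}}\mathrm{st}^*[pt]\cdot\prod_{i=1}^{\ell}\mathrm{ev}_{b+i}^*\gamma_{c_i}.$$
\end{prp}

The right-hand side does not involve~$\Si$.
This gives the independence statement in Theorem~\ref{main_thm}.

\begin{prp}
\label{mirror_prp}
With $\tau$ as in~\eqref{rec_e}, $J(\hbar)=L(\tau,\hbar)1$.
\end{prp}

These two propositions imply the formula of Theorem~\ref{main_thm}.
By Proposition~\ref{mirror_prp}, (L2), and~(L1),
$$\big((\hbar\pa_x)^bJ(\hbar),J(-\hbar)\big)=\Big(\big(\hbar\pa_x+[1]_1*_\tau\big)^b1,\;1\Big).$$
This series involves no negative powers of~$\hbar$.
Its value at $\hbar=0$ is the pairing of the $b$th quantum power of $[1]_1$ with~$1$.
Represent the point class of $\ov{M}_{0,b}$ by a chain of three-pointed curves.
By the splitting axiom, the coefficient of $q^\beta$ in the derivative
$\pa_{t_{c_1}}\cdots\pa_{t_{c_\ell}}$ of this pairing at $x=t=0$
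is the integral in Proposition~\ref{enum_prp}.

\begin{crl}
\label{gen_crl}
If $\Si'$ is a general curve of genus $g\ge3$,
at least $2N_{g,d}(\bc)$ degree-$d$ curves with normalization $\Si'$ meet the subspaces~$\La_i$.
\end{crl}

{\it Proof:}
Each element of $\cS$ is a transverse solution with $H^1(f^*\O(1))=0$.
It therefore persists under all small deformations of $\Si$ and of the constraints, and remains birational.
Since $\Si'$ has no automorphisms, distinct birational maps from $\Si'$ have distinct images. $\Box$

\section{Proof of Proposition~\ref{enum_prp}}
\label{enum_sec}

\subsection{The Degenerate Maps}

For $[\mu\colon\cC\lra X]\in\cK$, let $\cL=\mu^*\O_X(\cD)$.
We first show that all obstructions come from this line bundle.

\begin{lmm}
\label{log_lmm}
For every $[\mu]\in\cK$, $h^1(\mu^*TX)\le h^1(\cL)$.
\end{lmm}

{\it Proof:}
The group $GL_{n+1}$ has two orbits on~$Y$, namely $Y-D$ and~$D$.
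The stabilizer of a double point contains a one-parameter subgroup
that rescales an affine coordinate $u$ on its line, centered at the point.
The subschemes $\{u^2=\epsilon\}$ form a slice transverse to~$D$,
so this subgroup acts on the normal line of $D$ with nonzero weight.
It follows that the vector fields from $\mathfrak{gl}_{n+1}$ generate $TY(-\log D)$.
This bundle pulls back to $TX(-\log\cD)$.
Thus there is an exact sequence
$$\mathfrak{gl}_{n+1}\otimes\O_X\lra TX\lra\O_X(\cD)|_{\cD}\lra0,$$
which stays exact after pulling back by~$\mu$.
On~$\cC$, the functor $H^1$ is right exact and $H^1(\O_\cC)=0$.
Hence $H^1(\mu^*TX)$ is $H^1$ of the pull-back of the last sheaf, and this pull-back is a quotient of~$\cL$. $\Box$

\begin{lmm}
\label{age_lmm}
If $\cC$ has $\nu$ nodes, $h^1(\cL)\le\max(\nu-1,0)$.
\end{lmm}

{\it Proof:}
(1) For a union $\cC'$ of components of~$\cC$,
let $\ka(\cC')$ be the degree of $D$ on $\cC'$ minus the number of twisted marked points on~$\cC'$.
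The function $\ka$ is additive and $\ka(\cC)=0$.
Since $[D]=2\gamma_1-2s$, with $\gamma_1$ and $s$ nef, $\ka(\cC')\le2d$.
Applying this to the complementary subcurve as well, we get $|\ka(\cC')|\le2d<r$.

(2) A node cuts $\cC$ into two subcurves.
Assign to each branch at the node the value of $\ka$ on the subcurve containing that branch.
The two branches receive opposite values.
On any twisted curve, the degree of a line bundle minus the sum of its ages is an integer.
Thus, on a branch with value~$\ka$, the age of $\cL$ is $\ka/r$ if $\ka\ge0$ and $1+\ka/r$ if $\ka<0$.

For an irreducible component~$\cC_i$, the values of its branches add up to $\ka(\cC_i)$.
Let $\nu_i$ be the number of these values that are negative.
The push-forward of $\cL|\cC_i$ to the coarse curve~$\P^1$ has degree
$\deg\cL|\cC_i$ minus the sum of the ages, and this equals~$-\nu_i$.

(3) Let $\nu'$ be the number of nodes with value zero, so that $\sum\nu_i=\nu-\nu'$.
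The fiber of $\cL$ has an invariant vector only at these nodes.
By the normalization sequence,
$$h^1(\cL)\le\nu'+\sum_i\max(\nu_i-1,0).$$
If some $\nu_i$ is positive, the right-hand side is at most $\nu-1$.
Otherwise, $\cL$ pushes forward to a line bundle of degree zero on every component of a tree of rational curves,
and $h^1(\cL)=0$. $\Box$

Let $\cK_B=\mathrm{st}^{-1}([\P^1,B])$.
Let $\cK_B^\circ\subset\cK_B$ be the open substack of maps whose domain is smooth and whose image is not contained in~$\cD$.

\begin{crl}
\label{dim_crl}
The complement of $\cK_B^\circ$ in $\cK_B$ has dimension less than $\De+\ell$.
Along $\cK_B^\circ$, the stack $\cK$ is unobstructed, $\mathrm{st}$ is smooth,
and $\cK_B$ has dimension $\De+\ell$.
\end{crl}

{\it Proof:}
Since $c_1(X)=(n+1)s+z+2z/r$, the Riemann-Roch theorem for twisted curves gives
$$\chi(\mu^*TX)=2n+(n+1)(d-g-1)+(g+1)+\frac br-\frac br=\De.$$
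Fix a topological type of domain with $\nu$ nodes that occurs in~$\cK_B$.
The stack of curves of this type has dimension $b+\ell-3-\nu$ and is smooth over~$M_{0,b}$.
Its fiber over $[\P^1,B]$ thus has dimension $\ell-\nu$.
At $\mu$, the space of maps from a fixed domain has dimension at most $h^0(\mu^*TX)$.
If $\nu\ge1$, Lemmas \ref{log_lmm} and~\ref{age_lmm} bound the dimension of the stratum by
$$(\ell-\nu)+\De+(\nu-1)=\De+\ell-1.$$
If $\nu=0$, the same lemmas give $H^1(\mu^*TX)=0$, which implies the second statement.

It remains to consider maps from a smooth domain into~$\cD$.
The bundle $T\cD$ is pulled back from the homogeneous variety~$D$, so $H^1(\mu^*T\cD)=0$.
Since $\chi(\cL)=1$, we have $h^0(\mu^*T\cD)=\De-1$.
These maps thus form a locus of dimension at most $\De+\ell-1$. $\Box$

\subsection{The Nondegenerate Maps}

Let $\cK'=\cK\times_{Y^\ell}\cZ^\ell$, formed with the evaluation maps at the untwisted points.
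It is finite and flat over~$\cK$, and \'etale over~$\cK_B^\circ$ by the next paragraph.
It has $\ell$ evaluation maps to~$\P^n$.
Since $\gamma_c$ is the push-forward of~$h^c$, the integral in Proposition~\ref{enum_prp}
is the integral of $\mathrm{st}^*[pt]\cdot\prod\mathrm{ev}_i^*h^{c_i}$ against the flat pull-back of $[\cK]^{vir}$ to~$\cK'$.
We represent these classes by $[\P^1,B]$ and by the subspaces~$\La_i$.
Note that $\sum c_i=\De+\ell$.
By Corollary~\ref{dim_crl} and Kleiman's theorem,
the intersection lies over $\cK_B^\circ$ and is transverse.

Let $[\mu]\in\cK_B^\circ$.
The coarse map $\ov\mu\colon\P^1\lra Y$ meets $D$ at each of the $b$ points of~$B$.
Since $D\cdot\beta=b$, it follows that $\ov\mu^*D=B$.
In particular, the untwisted marked points are not mapped to~$D$.
Conversely, a map with $\ov\mu^*D=B$ lifts uniquely to a twisted map with the required ages,
and the lift has no automorphisms; see~\cite{C}.
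Thus each point of the intersection counts with weight one.

The pull-back $\ov\mu^*\cZ$ is a flat double cover of $\P^1$ with branch divisor~$B$.
It is therefore isomorphic to $\Si$ over~$\P^1$, uniquely up to~$\iota$.
Its projection to $\P^n$ has degree $\gamma_1\cdot\beta=d$ and embeds every fiber of~$\pi$.
Conversely, a degree-$d$ map $f$ that embeds every fiber of~$\pi$
defines a map $\ov\mu$ of class $\beta$ with $\ov\mu^*D=B$.
By Lemma~\ref{count_lmm}, the points of the intersection thus correspond to the orbits of the free involution
$$(f,p_1,\ldots,p_\ell)\lra(f\circ\iota,\iota(p_1),\ldots,\iota(p_\ell))$$
on~$\cS$.
There are $N_{g,d}(\bc)$ such orbits. $\Box$

\section{Proof of Proposition~\ref{mirror_prp}}
\label{mirror_sec}

\subsection{A Family on the Cone}

We use two results on the small $I$-function $\mathbb{I}$ that \cite{CCK} attaches to a quotient presentation.
We state them in the case we need.
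Let $U$ be a representation of a connected reductive group~$G$ with only constant invariants,
$T\subset G$ a maximal torus, and $\theta$ a character of~$G$.
Assume that $\theta$-semistability and $\theta$-stability agree on~$U$, both for $G$ and for~$T$,
and that the stabilizers of $G$-stable points are central.
Let $W\subset U$ be an irreducible hypersurface defined by a semi-invariant of weight~$\varepsilon$,
such that its $G$-semistable locus $W^{ss}$ is smooth and nonempty.

(I1) (Theorem~1.12.2 of \cite{Zh}, with stability parameter $0^+$ and no insertions.)
The series $\mathbb{I}$ lies on Givental's cone of $[W^{ss}/G]$.

(I2) (Subsection~1.1.2 of \cite{We}.)
For a homomorphism $\tb$ from the character group of $T$ to~$\Q$,
let $U_{\tb}\subset U$ be the sum of the weight spaces whose weights $\xi$ satisfy $\tb(\xi)\in\Z_{\ge0}$.
The coefficient of $\mathbb{I}$ in a given degree is determined by its pull-back to the inertia of $[W^{ss}/T]$.
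This pull-back is a sum over those $\tb$ that restrict to the given degree on the characters of $G$
and satisfy $U_{\tb}\cap W^{ss}\neq\emptyset$.
If $\tb(\varepsilon)\notin\Z_{<0}$, the summand is
\begin{equation}\label{webb_e}
\frac{(\varepsilon)_{\tb(\varepsilon)}\prod_{\alpha}(\alpha)_{\tb(\alpha)}}{\prod_{\xi}(\xi)_{\tb(\xi)}}
\end{equation}
times the unit of the sector of $\exp(-2\pi i\tb)$.
Here $\alpha$ runs over the roots of $G$ and $\xi$ over the weights of~$U$,
and characters stand for their first Chern classes.
If $\tb(\varepsilon)\in\Z_{<0}$, then $U_{\tb}\subset W$.
In this case, the factors with $l=0$ are omitted from $(\varepsilon)_{\tb(\varepsilon)}$ and from each $(\xi)_{\tb(\xi)}$,
and the unit is replaced by the class of $[(U_{\tb}\cap W^{ss})/T]$ in that sector.

We now present $X$ as such a quotient.
Let $V=\C^2$ and $G=GL(V)\times(\C^*)^3$, with $\chi_1,\chi_2,\chi_3$ the standard characters of the last three factors.
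A point of $U$ consists of
\begin{gather*}
A_1,\ldots,A_n\in V,\qquad A'\in V\otimes\chi_3^{-1},\qquad \eta\in\chi_3,\\
\varphi\in\mathfrak{sl}(V)\otimes\chi_1,\qquad \epsilon\in\chi_2,\qquad F\in\chi_1^2\chi_2^{-r}.
\end{gather*}
Put $A_0=\eta A'$ and
$$W=\{\det\varphi=\epsilon^rF\},\qquad \varepsilon=\chi_1^2,\qquad
\theta=({\det}^2\chi_1)\cdot(\chi_1^2\chi_2^{-r})\cdot\chi_3.$$
The coordinates $F$ and $\eta$ do not affect the quotient.
They produce deformations of $\mathbb{I}$ in the directions $[1]_1$ and $[a_1a_2]_0$.

\begin{lmm}
\label{git_lmm}
These data satisfy the assumptions above, and $[W^{ss}/G]=X$.
\end{lmm}

{\it Proof:}
A monomial of $T$-weight $\theta^j$ is $(\eta F)^j$ times a monomial of weight $({\det}^2\chi_1)^j$
in $\epsilon^rF$ and the entries of $A_0,\ldots,A_n,\varphi$.
For $j=0$ it is constant.
For $j>0$ it involves $\varphi$ or~$\epsilon$, and has degree at most $j$ in~$\varphi$.
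Each entry of $\varphi$ has weight at most $1$ for each factor of the diagonal torus of $GL(V)$,
while ${\det}^{2j}$ has weight~$2j$.
Thus the monomial involves the first coordinate of some $A_i$ and the second coordinate of some~$A_i$.

Hence at a $T$-semistable point $\eta F\neq0$, $(\varphi,\epsilon)\neq0$,
and the $A_i$ do not all lie on one coordinate axis.
At a $G$-semistable point this holds in every basis, so the $A_i$ span~$V$.
Conversely, these conditions imply $G$-semistability:
multiply $(A_i\wedge A_j)^4\epsilon^rF$ by $(\eta F)^2$,
or $(A_i\wedge A_j)(A_k\wedge\varphi A_l)$ by~$\eta F$.

In both cases, an element fixing a semistable point has trivial $GL(V)$-component and $\chi_3=1$.
It also satisfies $\chi_1^2=\chi_2^r$, and either $\chi_1=1$ or $\chi_2=1$.
Thus all stabilizers are finite and central, and all semistable points are stable.

On $W^{ss}$ we have $\varphi\neq0$, so $W^{ss}$ is smooth.
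The data $(A_0,\ldots,A_n,\varphi)$ give a point of~$Y$.
The remaining data are a line~$\chi_2$, a vector $\epsilon$ in it,
and an isomorphism $F$ of its $r$th power with $\O_Y(2)$ that takes $\epsilon^r$ to $\det\varphi$.
This is the definition of the root stack. $\Box$

Introduce two more variables $y_1,y_2$, and let
$$\Pi_l=\prod_{j=0}^{l-1}(a_1-j\hbar)(a_2-j\hbar),\qquad
E=e^{y_1\vartheta/\hbar}\sum_{l\ge0}\frac{y_2^l\,\Pi_l}{l!\,\hbar^l}.$$

\begin{lmm}
\label{I_lmm}
The series $\cI(E)$ lies on Givental's cone of~$X$.
\end{lmm}

{\it Proof:}
(1) By~(I1), it is enough to show that $\mathbb{I}=\cI(E)$.
Let $\tb$ take the values $e_1,e_2$ on the weights of~$V$,
and the values $m,k,l$ on $\chi_1$, on the weight of~$F$, and on~$\chi_3$.
Then $\tb(\chi_2)=(2m-k)/r$, and the corresponding sector is $H_{k-2m}$.
We record the degree by $q_1^{m+e}q_2^ey_1^ky_2^l$, where $e=e_1+e_2$.
On $X$, the characters $\chi_1$ and $\chi_2$ have Chern classes $z$ and $2z/r$,
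and the weights of $F$ and $\eta$ are trivial.
In particular, stable maps to $X$ have $k=l=0$, so $y_1,y_2$ are merely parameters.
The entries $\varphi_0,\varphi_\pm$ of $\varphi$ have Chern classes $z$ and $z\pm\de$,
and $-\det\varphi=\varphi_0^2+\varphi_+\varphi_-$.

If $U_{\tb}$ meets $W^{ss}$, then $e_1,e_2,k,l\in\Z_{\ge0}$, $m\in\Z$, and $m\ge-|e_1-e_2|$.
Conversely, these conditions leave $\eta$, $F$, the $A_i$ with $i\ge1$, and at least one of $\varphi_\pm$ free,
so $U_{\tb}$ meets~$W^{ss}$.

(2) The roots contribute to~\eqref{webb_e} the factor
$$(\de)_{e_1-e_2}(-\de)_{e_2-e_1}=(-1)^e\,\frac{\de+(e_1-e_2)\hbar}{\de}.$$
The coordinates $F$ and $\eta$ contribute $1/(k!\,\hbar^k)$ and $1/(l!\,\hbar^l)$.
The vector $A'$ contributes
$$\frac{1}{(a_1)_{e_1-l}(a_2)_{e_2-l}}
=\frac{\Pi_l(a_1+e_1\hbar,a_2+e_2\hbar)}{(a_1)_{e_1}(a_2)_{e_2}}.$$
The other coordinates and the equation give the remaining factors in \eqref{term_e} and~\eqref{cI_e}.
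Thus the summands of $\mathbb{I}$ and $\cI(E)$ agree if $m\ge0$.

(3) Suppose $-|e_1-e_2|\le m<0$ and, say, $e_1>e_2$.
Then $U_{\tb}$ is defined by $\epsilon=\varphi_0=\varphi_-=0$,
together with the vanishing of those coordinates of $A'$ for which $e_i<l$.
Each of the latter equations restores an omitted factor~$a_i$.
In a twisted sector, $\epsilon$ vanishes already and no factor was omitted for it.
In the untwisted sector, the equation $\epsilon=0$ restores the omitted factor~$2z/r$.
Finally, on $\{\varphi_0^2+\varphi_+\varphi_-=0\}$
the divisor $\{\varphi_-=0\}$ is twice the locus $\{\varphi_0=\varphi_-=0\}$.
This locus thus has class $(z-\de)/2$.
The factors omitted for $\varphi_0$, $\varphi_-$, and $\varepsilon$ multiply to $z(z-\de)/2z$, which is the same.
So the summands agree in this case too.

(4) If $m<-|e_1-e_2|$, the summand of $\cI(E)$ is divisible by $z^2-\de^2$.
If it lies in the untwisted sector, it is also divisible by~$z$, because $(2m-k)/r$ is then a negative integer.
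These summands contribute zero to~$H$. $\Box$

\subsection{Normalization of the Family}

Here $\m$ is the ideal generated by $q_1,q_2,x,t_2,\ldots,t_n$.

\begin{lmm}
\label{conv_lmm}
We have $w_{i+1}\equiv w_i$ modulo $\m^{i+1}$, and $J(\hbar)=1+\tau/\hbar+O(\hbar^{-2})$.
\end{lmm}

{\it Proof:}
By~\eqref{cI_e}, $\cI(\Phi\vartheta^j)\equiv[\Phi]_j$ modulo $(q_1,q_2)$ if $0\le j<r$.
Thus $\cI\circ\lambda$ is the identity modulo~$\m$.
Let $\Psi_i=\hbar+\tau-\{\hbar\,\cI(e^{w_i/\hbar})\}_+$, so that $\Psi_0\equiv0$ modulo~$\m$.
Suppose $\Psi_i\equiv0$ modulo~$\m^{i+1}$.
Then, modulo $\m^{i+2}$,
$$\hbar\,\cI(e^{w_{i+1}/\hbar})\equiv\hbar\,\cI(e^{w_i/\hbar})+\cI(\lambda\Psi_i)
\equiv\hbar\,\cI(e^{w_i/\hbar})+\Psi_i,$$
and so $\Psi_{i+1}\equiv0$.
Both statements follow by induction. $\Box$

Each of the operators
$$\nabla_1=s+\hbar q_2\pa_{q_2},\qquad
\nabla_2=z+\hbar(q_1\pa_{q_1}-q_2\pa_{q_2}),\qquad
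\nabla_3=\hbar\pa_{y_1},\qquad \nabla_4=\hbar\pa_{y_2}$$
has the form considered in~(L2).
Let $q_1',q_2'$ be new variables, and let $\n$ be the ideal generated by $q_1',q_2',x,t_2,\ldots,t_n$.
The next lemma is a version of an argument in~\cite{Gi2}.

\begin{lmm}
\label{flow_lmm}
Let $\Theta$ be a power series without constant term in the generators of~$\n$,
whose coefficients are noncommutative polynomials in $\hbar,y_2,\nabla_1,\ldots,\nabla_4$.
If $K$ lies on the cone, so does $e^{\Theta/\hbar}K$.
\end{lmm}

{\it Proof:}
By~(L2), $\Theta\big(L(\sigma,\hbar)v\big)=L(\sigma,\hbar)\Theta^\sigma v$
for an operator $\Theta^\sigma$ that involves no negative powers of~$\hbar$ and vanishes modulo~$\n$.
By~(L3), $K=L(\sigma_0,\hbar)v_0$.
Consider the system
$$\pa_u\sigma=\big(\Theta^\sigma v\big)\big|_{\hbar=0}*_\sigma\big(v|_{\hbar=0}\big)^{-1},\qquad
\pa_uv=\hbar^{-1}\big(\Theta^\sigma v-\pa_u\sigma*_\sigma v\big),$$
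with $(\sigma,v)=(\sigma_0,v_0)$ at $u=0$.
The inverse is taken for $*_\sigma$; it exists because $v$ is congruent to $1$ modulo the maximal ideal.
By the first equation, the right-hand side of the second involves no negative powers of~$\hbar$.
Both right-hand sides vanish modulo~$\n$, and the operators $\nabla_i$ commute with the generators of~$\n$.
The system can therefore be solved order by order in~$\n$, and each order is polynomial in~$u$.

By~(L2), $K_u=L(\sigma,\hbar)v$ satisfies $\hbar\pa_uK_u=\Theta K_u$.
Hence $K_1=e^{\Theta/\hbar}K$, and $K_1$ lies on the cone by~(L3). $\Box$

We can now finish the proof.
Let $\Phi\in R[\vartheta]$.
By~\eqref{cI_e}, the operators $\nabla_1,\nabla_2,\nabla_3$ take $\cI(\Phi E)$ to
$\cI(s\Phi E)$, $\cI(z\Phi E)$, and $\cI(\vartheta\Phi E)$, respectively.
Since
$$a_1a_2\,\Pi_l=\Pi_{l+1}+(l\hbar s-l^2\hbar^2)\Pi_l,$$
the operator $\nabla_4+\nabla_1y_2\nabla_4-(y_2\nabla_4)^2$ takes $\cI(\Phi E)$ to $\cI(a_1a_2\Phi E)$.

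Let $w'$ be the series $w$ with $q_1,q_2$ replaced by~$q_1',q_2'$.
It has no constant term and involves no negative powers of~$\hbar$.
Let $\Theta$ be obtained from $w'$ by substituting the four operators above for $s,z,\vartheta$, and~$a_1a_2$.
Then
$$e^{\Theta/\hbar}\,\cI(E)=\cI\big(e^{w'/\hbar}E\big).$$
By Lemmas \ref{I_lmm} and~\ref{flow_lmm}, this series lies on the cone.
Setting $y_1=y_2=0$ and $q_i'=q_i$, we find that $J(\hbar)=L(\sigma,\hbar)v$ for some $\sigma$ and $v$ as in~(L3).
By Lemma~\ref{conv_lmm} and~(L1), $v=L(\sigma,\hbar)^{-1}J(\hbar)=1+O(\hbar^{-1})$, and so $v=1$.
Comparing the coefficients of $\hbar^{-1}$ gives $\sigma=\tau$. $\Box$

\section{Proof of Proposition~\ref{low_prp}}
\label{low_sec}

By Theorem~\ref{main_thm}, we may take $\Si$ to be a general hyperelliptic curve.
Let $O\subset\mathrm{Sym}^b\C^2$ be the $GL_2$-orbit of the binary form vanishing on~$B$.
The following formula is known; see~\cite{LPST}.

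\begin{lmm}
\label{orbit_lmm}
In terms of the Chern roots $u,v$ of~$\C^2$, the equivariant class of $\ov{O}$ is
$$b(b-1)(b-2)\prod_{j=2}^{b-2}\big(ju+(b-j)v\big).$$
\end{lmm}

{\it Proof:}
By~\cite{AF}, the projectivization of $\ov{O}$ has degree $b(b-1)(b-2)$,
and every nonzero form in $\ov{O}-O$ has a root of multiplicity at least $b-1$.
Thus $\ov{O}$ misses the monomial of weight $ju+(b-j)v$ if $2\le j\le b-2$,
and its class is divisible by this weight.
Since $\ov{O}$ has codimension $b-3$, this determines the class up to a constant.
Setting $u=v=1/b$ gives the degree, and hence the constant. $\Box$

Let $f\colon\Si\lra\P^2$ be birational of degree $g+2$.
It is given by the complete linear system of the nonspecial bundle $L=f^*\O(1)$.
The bundle $L\otimes\pi^*\O(-1)$ has degree~$g$, and so has a section.
Thus $\pi$ is the projection from a point $p$ of multiplicity $g$ on~$f(\Si)$.
This point is unique, since $f$ does not factor through~$\pi$.

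Let $M\subset\P^2\times|\O(g+2)|$ be the variety of pairs consisting of a point $p$
and a curve of multiplicity at least $g$ at~$p$.
Let $h$ and $\zeta$ be the two hyperplane classes.
The variety $M$ has dimension $3g+7$ and is cut out by the $\rho=g(g+1)/2$ partial derivatives of order $g-1$,
each of class $\zeta+3h$.
Hence
\begin{equation}\label{M_e}
\int_Mh^2\zeta^{3g+5}=1,\qquad\int_Mh\,\zeta^{3g+6}=3\rho,\qquad\int_M\zeta^{3g+7}=9\binom{\rho}{2}.
\end{equation}
Write the equation of the curve as $F_gZ^2+F_{g+1}Z+F_{g+2}$,
where $Z(p)\neq0$ and the $F_i$ are binary forms in the linear forms vanishing at~$p$.
The curves with normalization $\Si$ correspond to the points of $M$ where the discriminant
$F_{g+1}^2-4F_gF_{g+2}$ lies in~$O$.

The triples with discriminant zero have the form $C\cdot(Q_1^2,2Q_1Q_2,Q_2^2)$.
They form a set of dimension $g+3=(3g+6)-(b+1)$.
Since the discriminant map on triples is homogeneous, it is flat.
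Thus the preimage of $\ov{O}$ in $M$ has the expected dimension and has no component over $\ov{O}-O$.
It is generically reduced because $\Si$ is general.
Its class is therefore given by Lemma~\ref{orbit_lmm}.

The discriminant is a section of the $b$th symmetric power of the bundle of linear forms vanishing at~$p$,
twisted by a line bundle of class $2\zeta+2h$.
The Chern roots of this rank-two bundle satisfy $u+v=-h$ and $(u-v)^2=-3h^2$.
With $\omega=2\zeta-(g-1)h$, the number of curves through $g+8$ general points is thus
$$N_{g,g+2}=b(b-1)(b-2)\int_M\zeta^{g+8}\,\omega\prod_{i=1}^{g-1}\big(\omega^2+3i^2h^2\big).$$
By~\eqref{M_e} and $h^3=0$, the integral equals
\begin{gather*}
4^{g-2}\Big(36\rho(\rho-1)-12\rho(2g-1)(g-1)+2(2g-1)(g-1)^3+g(g-1)(2g-1)\Big)\\
=4^{g-2}(g-1)\big(g^3+13g^2+31g-2\big).\qquad\Box
\end{gather*}

\end{document}
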